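\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}^{1,1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Sharp vanishing viscosity rates]{Sharp rates in the vanishing viscosity method for convex path-dependent Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed of the vanishing viscosity method for path-dependent Hamilton-Jacobi equations with convex, possibly super-quadratic Hamiltonians. The error is bounded in terms of the convexity of the Hamiltonian and the small ball probabilities of Brownian motion. Degenerate path-dependent diffusion matrices are allowed.

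For Lipschitz terminal data, we find the exact order of the worst error, from above and from below, for every convex Hamiltonian in the supremum norm, and for every continuous seminorm when the Hamiltonian is smooth and uniformly convex.

We also obtain the optimal exponents for Markovian super-quadratic equations, and a sharp criterion for convergence with discontinuous terminal data and state constraints.
\end{abstract}
\maketitle

\section{Introduction}

The non-exponential Schilder theorem of Backhoff-Veraguas, Lacker and Tangpi \cite{BLT} concerns stochastic control problems with a convex running cost and a continuous path-dependent terminal cost. It says that, as the variance $\eps$ of the noise tends to zero, the value $v_\eps$ converges to the value $v_0$ of a Bolza problem. Bayraktar and Keller \cite{BK} identified these values as generalized solutions of path-dependent Hamilton-Jacobi equations, whose Hamiltonians may grow super-quadratically. This gave a non-Markovian vanishing viscosity theorem. The proofs rest on compactness and give no rate. The aim of this work is to find the rate.

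Let the data have a modulus of continuity $w$ with respect to a seminorm $N$ on path space. Let $\psi$ be the modulus of smoothness of the Lagrangian in the velocity, and let $\varphi_N(r)=-\log\Prob(N(W)\le r)$, where $W$ is a Brownian motion. We prove
\begin{equation}\label{E:Main}
|v_\eps-v_0|\le C\inf_{r>0}\Big\{w(r)+\psi\Big(\sqrt{\eps\,\varphi_N(r/\sqrt\eps)}\Big)\Big\}.
\end{equation}
Both the Lagrangian and the diffusion matrix may depend on the path. In the setting of \cite{BLT,BK} with Lipschitz terminal costs, we prove matching lower bounds in two directions.
\begin{itemize}
\item In the supremum norm, we find the order of the worst error for \emph{every} convex Hamiltonian $H=H(p)$. It is $o(\sqrt\eps)$ exactly when $H$ is strictly convex, it is never smaller than $\eps^{2/3}$, and it is $\eps^{m/(2m-1)}$ for $H(p)=|p|^m$, $m\ge2$.
\item For smooth uniformly convex $H$ and \emph{every} seminorm $N$, the worst error has the order $\inf_r\{r+\eps\varphi_N(r/\sqrt\eps)\}$, with constants that do not depend on $N$ or on the dimension.
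\end{itemize}
The same method gives sharp rates for Markovian equations. It also shows that, for super-quadratic Hamiltonians, the convergence can be uniform over all Borel terminal costs that depend on the path through a given set of times, and we characterize these sets. This covers the end-point constraints that \cite{BK} admits in the first-order equation but not in the convergence theorem.

For Markovian equations with Lipschitz data, the rate $\sqrt\eps$ goes back to \cite{Fleming,CL}, and it cannot be improved without further structure \cite{QSTY}. For uniformly convex Hamiltonians with second-order regularity in the state, Chaintron and Daudin \cite{CD} and Cirant and Goffi \cite{CG} obtained the optimal rate $\eps\log(1/\eps)$; see \cite{Qi} for degenerate viscous equations. These works use the adjoint equation, together with semiconcavity and entropy estimates. For $H(p)=|p|^m$, $m>2$, and semiconcave data, \cite{CG} obtains every exponent below an explicit threshold and leaves the optimal exponent open. We show that it is $m/(2(m-1))$. We also show that uniform convexity gives the sharp rate $\eps^{2/3}$ when the dependence on the state is only Lipschitz.

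In the path-dependent case, viscosity solutions of second-order equations are studied in \cite{Zhou,TZ}, and large deviations are connected with first-order equations in \cite{MRTZ}. Our arguments work directly with the value functions and need neither a comparison principle nor differentiability.

To bound $v_\eps$ from above, one follows an optimal deterministic path and spends some control on cancelling the noise. To bound it from below, one has to remove the noise from an optimal random path. The correction is then correlated with the optimal control, and this correlation seems to contribute to the cost at first order. However, the corrected path need not be adapted. We let the correction at time $t$ depend only on the increments of the noise \emph{after} $t$. It is then independent of the control, and the first-order term vanishes. The idea of coupling a forward with a time-reversed representation comes from the proofs of the symmetrized Talagrand inequality by Courtade, Fathi and Mikulincer \cite{CFM} and of the Santal\'o inequality by Lehec \cite{Lehec25}. Here we use it for non-quadratic, state-dependent costs and multiplicative noise.

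For a quadratic Hamiltonian and additive noise, $v_\eps$ is the logarithm of a Gaussian integral, and our estimates are close to known Gaussian results. The exponent $2/3$ appears in Strassen's law \cite{Talagrand}, and the balance between $r$ and the small ball function appears in Bayesian statistics \cite{VZ}. One of our lower bounds uses the Wills functional \cite{Vitale,Mourtada23} and the link between small balls and metric entropy \cite{KL,AMS}; see also the recent work \cite{Mourtada26}.

\section{Setup}

\subsection{Notation}
Let $\Omega=C([0,T],\R^d)$ with the supremum norm $\norm{\cdot}_\infty$. Let $W$ be the canonical process, $\Prob$ the Wiener measure, and $(\cF_t)$ the augmented filtration of $W$. A map on $[0,T]\times\Omega$ is \emph{non-anticipating} if its value at $(t,\omega)$ depends only on $\omega|_{[0,t]}$. We write $f\asymp g$ if $f/g$ stays between two positive constants for small values of the argument.

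A seminorm $N$ on $\Omega$ is \emph{admissible} if $N\le\norm{\cdot}_\infty$ and $N(W)$ is not a.s.\ zero. Its \emph{small ball function}
\[
\varphi_N(r):=-\log\Prob(N(W)\le r),\qquad r>0,
\]
is positive, finite and non-increasing, and $\varphi_N(0+)=\infty$. For $d=1$, optional stopping of the martingale $e^{\pi^2t/(8r^2)}\cos(\pi W(t)/(2r))$ gives $\Prob(\norm W_\infty\le r)\ge e^{-\pi^2T/(8r^2)}$. Hence, for every $d$,
\begin{equation}\label{E:SupBall}
\varphi_{\norm{\cdot}_\infty}(r)\le c_0^2/r^2,\qquad c_0:=\pi d\sqrt{T/8}.
\end{equation}

We use two classical facts. Anderson's inequality \cite{Bogachev} says that a centered Gaussian measure of a closed, convex, symmetric set does not increase when the set is translated. The Bou\'e-Dupuis formula \cite{BD} says that, for bounded Borel $f:\Omega\to\R$,
\begin{equation}\label{E:BD}
-\log\E\, e^{-f(W)}=\inf_u\E\Big[f\Big(W+\int_0^\cdot u\,dt\Big)+\frac12\int_0^T|u|^2dt\Big],
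\end{equation}
where $u$ ranges over the square-integrable progressive processes.

\subsection{Data}
The data are a Lagrangian $\ell=\ell(t,\omega,a)$, a terminal cost $h=h(\omega)$, and a $d\times d$ matrix $\sigma=\sigma(t,\omega)$. All are Borel, and $\ell$ and $\sigma$ are non-anticipating. The hypotheses below involve a constant $\kappa>0$.

(H1) The function $\ell$ is real-valued and convex in $a$. Moreover, $\ell(t,\omega,0)\le\kappa$ and $\ell(t,\omega,a)\ge\Theta(|a|)$, where $\Theta\ge0$ and $\Theta(r)/r\to\infty$ as $r\to\infty$.

(H2) There are an admissible seminorm $N$ and a continuous, concave, non-decreasing function $w$ with $w(0)=0$ such that, with $\bar w:=\min(w,\kappa)$,
\begin{align*}
|h(\omega')-h(\omega)|&\le w(N(\omega'-\omega)),\\
\ell(t,\omega',a)&\le\ell(t,\omega,a)+\bar w(N(\omega'-\omega))\,(1+\ell(t,\omega,a)).
\end{align*}

(H3) The matrix $\sigma$ is Lipschitz in $\omega$, uniformly in $t$, and $\sigma\sigma^\top\le I$.

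For Markovian equations we replace (H1) and (H2) by the following hypothesis.

(H4) We have $\ell=\ell(t,\omega(t),a)\in[0,\infty)$, $\ell(t,x,0)\le\kappa$, and $h(\omega)=g(\omega(T))$ with $g$ bounded and H\"older continuous. There are $q\in(1,2]$ and $\alpha\in(0,q]$ such that, for every $(t,x,a)$, there exist $\pi_1,\pi_2\in\R^d$ with
\[
\ell(t,x+z,a+b)\le\ell(t,x,a)+\pi_1\cdot z+\pi_2\cdot b+\kappa|b|^q+\kappa|z|^\alpha(1+\ell(t,x,a))
\]
for all $z,b\in\R^d$.

The model for (H4) is $\ell=c(t,x)|a|^q+V(t,x)$, where $\inf c>0$, $V\ge0$, and $c$, $V$ are bounded in $C^\alpha_x$ (in $C_x^{1,\alpha-1}$ if $\alpha>1$). A bounded, Lipschitz, semiconcave $V\ge0$ is allowed with $\alpha=q$.

By the \emph{basic setting} we mean that $\sigma=I$ and that $\ell=\ell(t,a)$ is bounded from below, with values in $\R\cup\{\infty\}$. The equations in \cite{BLT,BK} are of this form.

\subsection{The optimal control problems and HJB equations}
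Fix $(t_0,x_0)\in[0,T)\times\Omega$ and $\eps>0$. A \emph{control} is a progressive $\R^d$-valued process $a$ with $\E\int_{t_0}^T|a|\,dt<\infty$. Its trajectory $X$ is the solution of
\[
dX(t)=a(t)\,dt+\sqrt\eps\,\sigma(t,X)\,dW(t)\quad\text{on }[t_0,T],\qquad X=x_0\quad\text{on }[0,t_0].
\]
Let $\cX(t_0,x_0)$ be the set of paths that equal $x_0$ on $[0,t_0]$ and are absolutely continuous on $[t_0,T]$. Put $A(\omega,a):=\int_{t_0}^T\ell(t,\omega,a(t))\,dt$ and $J(a):=\E[A(X,a)+h(X)]$. The value functions are
\[
v_\eps(t_0,x_0):=\inf_aJ(a),\qquad v_0(t_0,x_0):=\inf_{x\in\cX(t_0,x_0)}[A(x,x')+h(x)].
\]
The cost $h$ will always be bounded from below or of at most linear growth, so $J$ is well defined. For $\eps\ge0$, the associated terminal value problem is
\begin{equation}\label{E:TVP}
\partial_tu+\frac\eps2\operatorname{tr}(\sigma\sigma^\top\partial_{xx}u)-H(t,\omega,-\partial_xu)=0,\qquad u(T,\cdot)=h,
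\end{equation}
where $H(t,\omega,p):=\sup_a[a\cdot p-\ell(t,\omega,a)]$.

\begin{remark}
Under the hypotheses of Theorem~4.1 in \cite{BK}, replacing $a$ by $a\min(1,k/|a|)$ and letting $k\to\infty$ shows that bounded controls give the same value. Thus $v_{1/n}$ is the function $v_n$ of \cite{BK}. For continuous, finite-valued $\ell$, that theorem identifies $v_{1/n}$ and $v_0$ as the maximal Dini subsolutions of \eqref{E:TVP}, and Theorem~6.4 in \cite{BK} expresses $v_{1/n}$ through the minimal supersolution of a backward SDE. Our estimates therefore apply to these objects. In general, we state our results for the value functions and make no claim about uniqueness for \eqref{E:TVP}.
\end{remark}

\section{Moduli and tracking controls}

\subsection{Moduli of smoothness and convexity}
The \emph{modulus of smoothness} of a real-valued Lagrangian is
\[
\psi(s):=\sup\big\{\tfrac12\ell(t,\omega,a+b)+\tfrac12\ell(t,\omega,a-b)-\ell(t,\omega,a):\ t,\ \omega,\ a,\ |b|\le s\big\}.
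\]
A second difference with step $nb$ is a sum of $n^2$ second differences with step $b$. Hence $\psi(ns)\le n^2\psi(s)$ for $n\in\mathbb N$, and
\begin{equation}\label{E:Doubling}
\psi(u)\le2\psi(s)(1+u^2/s^2),\qquad u\ge0,\ s>0.
\end{equation}
If a random vector $b$ has a symmetric law and is independent of $(X(\cdot\wedge t),a)$, then
\begin{equation}\label{E:Sym}
\E\,\ell(t,X,a\pm b)\le\E\,\ell(t,X,a)+\E\,\psi(|b|),
\end{equation}
because the two signs give the same expectation.

The convexity of a Hamiltonian is measured by
\[
\Delta_H(p,\zeta):=\tfrac12H(p+\zeta)+\tfrac12H(p-\zeta)-H(p).
\]
If $\ell$ is the convex conjugate of $H$, then
\begin{equation}\label{E:Dual}
\tfrac12\ell(a+b)+\tfrac12\ell(a-b)\le\ell(a)+\sup_{p\pm\zeta\in\operatorname{dom}H}[\,b\cdot\zeta-\Delta_H(p,\zeta)].
\end{equation}
In particular, $\Delta_H(p,\zeta)\ge c|\zeta|^m$ implies $\psi(s)\le Cs^q$ with $q=m/(m-1)$. By Clarkson's inequality, this applies to $H(p)=|p|^m$ for $m\ge2$.

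\subsection{Tracking controls}
Let $\Omega_0$ be the set of paths that vanish on $[0,t_0]$. Let $\gamma$ be the law on $\Omega_0$ of $W^0:=W(\cdot\vee t_0)-W(t_0)$.

\begin{definition}
A \emph{tracking control} is a $dt\otimes\gamma$-integrable Borel map $b:[t_0,T]\times\Omega_0\to\R^d$ with $b(t,-\eta)=-b(t,\eta)$. It is \emph{forward} if $b(t,\eta)$ depends only on $\eta|_{[t_0,t]}$. It is \emph{backward} if $b(t,\eta)$ depends only on $(\eta(u)-\eta(t))_{u\ge t}$. Its \emph{residual} is
\[
\xi^b(\eta):=\sqrt\eps\,\eta+\int_{t_0}^{\cdot\vee t_0}b(t,\eta)\,dt\in\Omega_0.
\]
\end{definition}

\section{Main results}

\begin{theorem}\label{T:Main}
Assume (H1), (H2) and (H3). Then \eqref{E:Main} holds on $[0,T)\times\Omega$ for all $\eps\in(0,1]$, with a constant $C$ that depends only on $d$, $T$, $\kappa$, $\Theta$ and $w(1)$. In particular, if $N=\norm\cdot_\infty$, $w(r)=O(r^\alpha)$ and $\psi(s)=O(s^q)$, then
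\[
\sup|v_\eps-v_0|=O(\eps^{\alpha q/(\alpha+q)}).
\]
\end{theorem}

\begin{proof}
The estimate \eqref{E:Main} is proved in Section~\ref{S:Estimate}. For the last statement, use \eqref{E:SupBall} and take $r=\eps^{q/(\alpha+q)}$.
\end{proof}

The quadratic case is a quantitative Freidlin-Wentzell theorem.

\begin{corollary}\label{C:FW}
Let $f$, $\sigma$ and $\sigma^{-1}$ be bounded, non-anticipating, and Lipschitz in $\omega$ uniformly in $t$. Let $Z^\eps$ solve $dZ^\eps=f(t,Z^\eps)\,dt+\sqrt\eps\,\sigma(t,Z^\eps)\,dW$ with $Z^\eps(0)=0$. Then, for bounded Lipschitz $h$ and $\eps\in(0,1]$,
\[
\Big|\eps\log\E\,e^{-h(Z^\eps)/\eps}+\inf_{x\in\cX(0,0)}\Big[h(x)+\frac12\int_0^T|\sigma^{-1}(t,x)(x'-f(t,x))|^2dt\Big]\Big|\le C\eps^{2/3}.
\]
\end{corollary}

\begin{proof}
After rescaling $\eps$, we may assume $\sigma\sigma^\top\le I$. The Lagrangian $\ell=\frac12|\sigma^{-1}(a-f)|^2$ satisfies (H1) and (H2) with $w(r)=Cr$, and $\psi(s)\le Cs^2$. The form of \eqref{E:BD} for strong solutions \cite{BD,CF} and the substitution $a=f+\sigma u$ give $-\eps\log\E\,e^{-h(Z^\eps)/\eps}=v_\eps(0,0)$. Apply Theorem~\ref{T:Main}.
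\end{proof}

In the next two theorems, $\sigma=I$, the function $H:\R^d\to\R$ is convex, and $\ell$ is its conjugate. No growth condition is imposed on $H$. The worst errors from above and from below are
\[
\cE^\pm_{N,L}(\eps):=\sup\ \pm\big(v_\eps(t_0,x_0)-v_0(t_0,x_0)\big),
\]
where the supremum is over all $(t_0,x_0)$ and all $h$ with $|h(\omega')-h(\omega)|\le LN(\omega'-\omega)$.

\begin{theorem}\label{T:AllH}
Let $N=\norm\cdot_\infty$ and $0<L<L'$. Put
\[
R_L(\eps):=\sup\big\{\sqrt{\eps|\zeta|}-\Delta_H(p,\zeta):\ |p+\zeta|\le L,\ |p-\zeta|\le L\big\}.
\]
There are $c,C>0$, depending only on $d$, $T$, $L$ and $L'$, such that, for every convex $H$ and every $\eps>0$,
\[
\cE^\pm_{N,L}(\eps)\le C\,R_L(\eps)\qquad\text{and}\qquad\cE^\pm_{N,L'}(\eps)\ge c\,R_L(\eps).
\]
\end{theorem}

\begin{proof}
See Subsection~\ref{SS:AllH}.
\end{proof}

\begin{remark}
(i) If $H$ is affine on a segment in the ball of radius $L$, then $R_L\asymp\sqrt\eps$. Otherwise, by compactness, $\Delta_H$ is bounded away from zero on $\{|\zeta|\ge\tau\}$ for each $\tau>0$, so $R_L=o(\sqrt\eps)$.

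(ii) A convex function has a second-order expansion almost everywhere. Hence $R_L\ge c\eps^{2/3}$ for small $\eps$, whatever $H$ is.

(iii) For $H(p)=|p|^m$ we get $R_L\asymp\eps^{m/(2m-1)}$ if $m\ge2$, and $R_L\asymp\eps^{2/3}$ if $1<m\le2$.
\end{remark}

\begin{theorem}\label{T:AllN}
Let $H\in C^2(\R^d)$ be convex with $\Lambda^{-1}I\le D^2H\le\Lambda I$ on the unit ball. Let $N$ be admissible, and put
\[
\rho_N(\eps):=\inf_{r>0}\{r+\eps\,\varphi_N(r/\sqrt\eps)\}.
\]
There is a universal constant $c>0$ such that, for all $\eps>0$,
\[
\Lambda^{-1}\big(c\,\rho_N(\eps)-\eps\big)\le\cE^\pm_{N,1}(\eps)\le\Lambda\,\rho_N(\eps).
\]
In particular $\cE^\pm_{N,1}\asymp\rho_N$, since $\rho_N(\eps)/\eps\to\infty$ as $\eps\to0$.
\end{theorem}

\begin{proof}
See Subsection~\ref{SS:AllN}.
\end{proof}

\begin{remark}
If $\varphi_N(r)\asymp r^{-\nu}$, then $\rho_N(\eps)\asymp\eps^{(2+\nu)/(2+2\nu)}$. By the small ball estimates collected in \cite{LS}, the rate is $\eps^{2/3}$ for the supremum norm and the normalized $L^p$-norms, and $\eps^{4/5}$ for $N(\omega)=T^{-1}\norm{\int_0^\cdot\omega\,dt}_\infty$. For $N(\omega)=|\omega(T)|$ it is $\eps\log(1/\eps)$. Thus the logarithm in \cite{CD,CG} is the small ball function of a finite-dimensional Gaussian vector.
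\end{remark}

\begin{theorem}\label{T:Markov}
Assume (H3) and (H4). Then $|v_\eps-v_0|\le C\varrho(\eps)$ for $\eps\in(0,1/2]$, where
\[
\varrho(\eps):=\begin{cases}\eps\log(1/\eps)&\text{if }\alpha=q=2,\\ \eps^{\alpha q/(\alpha+q)}&\text{otherwise.}\end{cases}
\]
For each pair $(\alpha,q)$, there are data with $v_\eps(0,0)-v_0(0,0)\asymp\varrho(\eps)$. If $\alpha=q<2$, there is also a Lipschitz and semiconcave $g$ for which $\ell=|a|^q$ and $\sigma=I$ give $v_0(0,0)-v_\eps(0,0)\asymp\eps^{q/2}$.
\end{theorem}

\begin{proof}
See Section~\ref{S:Markov}.
\end{proof}

For $\alpha=q=2$ and $\sigma=I$, this is the order found in \cite{CD,CG} under somewhat different hypotheses. For $\alpha=q=m/(m-1)<2$, it is the exponent $m/(2(m-1))$ announced above.

The last result needs no continuity of $h$. Given $q\in(1,2)$ and a non-empty closed set $\cT\subset[0,T]$, put $\Sigma_q(\cT):=\infty$ if $\cT$ has positive Lebesgue measure. Otherwise put $\Sigma_q(\cT):=\sum_U|U|^{1-q/2}$, where $U$ ranges over the components of $(0,\max\cT)\setminus\cT$.

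\begin{theorem}\label{T:Borel}
Consider the basic setting with $\ell$ real-valued and $\psi(s)\le\kappa s^q$, $q\in(1,2)$.

(a) Let $\Sigma_q(\cT)<\infty$. Let $h:\Omega\to\R\cup\{\infty\}$ be Borel, bounded from below, and a function of $\omega|_\cT$. Then $v_\eps$ and $v_0$ are infinite at the same points, and elsewhere
\[
|v_\eps-v_0|\le\frac{\kappa\,d^{q/2}}{1-q/2}\,\Sigma_q(\cT)\,\eps^{q/2}.
\]

(b) Let $\Sigma_q(\cT)=\infty$ and $\ell=|a|^q$. Then there is a bounded lower semi-continuous function $h$ of $\omega|_\cT$ with $v_0(0,0)=0$ and $v_\eps(0,0)=1$ for all $\eps>0$.
\end{theorem}

\begin{proof}
See Section~\ref{S:Borel}.
\end{proof}

In particular, part (a) allows arbitrary constraints at finitely many times. The corresponding lower semi-continuous minimax solutions from Theorem~4.3 in \cite{BK} are therefore vanishing viscosity limits. Unbounded controls are essential here.

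\section{Tracking the noise}

We begin with the main argument in its simplest form.

\begin{proposition}\label{P:Basic}
Consider the basic setting with $\ell$ real-valued. Let $h$ be Lipschitz or bounded from below. Let $\Phi:\Omega_0\to[0,\infty]$ be Borel with $h(\omega\pm\eta)\le h(\omega)+\Phi(\eta)$ for all $\omega\in\Omega$ and $\eta\in\Omega_0$. For a tracking control $b$, put
\[
\mathcal C(b):=\E_\gamma\Big[\Phi(\xi^b)+\int_{t_0}^T\psi(|b|)\,dt\Big].
\]
At $(t_0,x_0)$ we have $v_\eps\le v_0+\mathcal C(b)$ if $b$ is forward, and $v_0\le v_\eps+\mathcal C(b)$ if $b$ is backward.
\end{proposition}

\begin{proof}
Evaluate $b$ and $\xi^b$ at $W^0$. Each $b(t)$ has a symmetric law.

Let $b$ be forward and $x\in\cX(t_0,x_0)$. The control $x'+b$ has the trajectory $x+\xi^b$. By \eqref{E:Sym}, $J(x'+b)\le A(x,x')+h(x)+\mathcal C(b)$.

Let $b$ be backward, and let $a$ be a control with trajectory $X$. Almost surely, $Y:=X-\xi^b$ belongs to $\cX(t_0,x_0)$ and $Y'=a-b$. Since $b(t)$ is independent of $\cF_t$, \eqref{E:Sym} gives
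\[
v_0(t_0,x_0)\le\E[A(Y,a-b)+h(Y)]\le J(a)+\mathcal C(b).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:Track}
Let $N$ be admissible and $r>0$. There are a forward and a backward tracking control such that
\[
N(\xi^b)\le r\quad\gamma\text{-a.s.},\qquad\E_\gamma\int_{t_0}^T|b|^2dt\le2\eps\,\varphi_N(r/\sqrt\eps).
\]
\end{lemma}

\begin{proof}
By scaling we may take $\eps=1$. Let $D:=\{\eta\in\Omega_0:N(\eta)\le r\}$. The path $W$ is the sum of $W^0$ and the independent path $W(\cdot\wedge t_0)$. So Anderson's inequality gives $\gamma(D)\ge e^{-\varphi_N(r)}$.

The measure $Q:=\gamma(\cdot\,|D)$ has relative entropy $-\log\gamma(D)$ with respect to $\gamma$. By F\"ollmer's theorem \cite{Follmer,Lehec13}, the canonical process decomposes under $Q$ as $\eta=B+\int u\,dt$. Here $B$ is a Brownian motion on $[t_0,T]$ in the canonical filtration, $u$ is progressive, and $\E_Q\int|u|^2dt=-2\log\gamma(D)$. The increments of $B$ after $t$ are independent of the past, so $\E_Q[u(t)\,|\,B]$ depends only on $B|_{[t_0,t]}$. Let $b(t,B)$ be a jointly measurable version of it. Since $D$ is closed and convex,
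\[
B+\int b(t,B)\,dt=\E_Q[\eta\,|\,B]\in D\quad\text{a.s.}
\]
By Jensen's inequality, $\E_\gamma\int|b|^2dt\le-2\log\gamma(D)$. Replacing $b$ by $\frac12(b(t,\eta)-b(t,-\eta))$ preserves both properties, because $D$ is convex and symmetric. This gives the forward control.

For the backward control, put $(\mathcal R\eta)(t):=\eta(T)-\eta(T+t_0-t)$ for $t\in[t_0,T]$. The map $\mathcal R$ is a continuous linear involution of $\Omega_0$ that preserves $\gamma$. Apply the construction above to the closed, convex, symmetric set $\mathcal RD$, and call the resulting forward control $\hat b$. Then $b(t,\eta):=\hat b(T+t_0-t,\mathcal R\eta)$ is backward and has the same energy. Moreover, $\mathcal R\xi^b(\eta)=\xi^{\hat b}(\mathcal R\eta)\in\mathcal RD$ for $\gamma$-a.e.\ $\eta$.
\end{proof}

For general $\sigma$, the noise does not have independent increments. We therefore write it as a conditional expectation of a Brownian motion. Work on $\Omega\times\Omega$ with the measure $\Prob\otimes\Prob$. Let $W'$ be the second coordinate, and let $\E'$ denote integration over it. Given a control $a$ with trajectory $X$, put
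\[
M:=\int_{t_0}^{\cdot\vee t_0}\sigma(t,X)\,dW,\qquad B:=M+\int_{t_0}^{\cdot\vee t_0}\big(I-\sigma\sigma^\top(t,X)\big)^{1/2}dW'.
\]
For a tracking control $b$, write $\bar b(t):=\E'b(t,B)$ and $\bar\xi^b:=\E'\xi^b(B)$.

\begin{lemma}\label{L:Completion}
Assume (H3).

(a) The process $B$ has law $\gamma$, and its increments after $t$ are independent of $\cF_t\otimes\cF_t$. Moreover, $\bar\xi^b=\sqrt\eps M+\int_{t_0}^{\cdot\vee t_0}\bar b\,dt$.

(b) Let $x\in\cX(t_0,x_0)$. Let $b$ be a forward tracking control that is constant in time on the intervals $[s_i,s_{i+1})$ of a finite partition of $[t_0,T]$. Then there is a control $a$ such that $a=x'+\bar b$ and $X=x+\bar\xi^b$, where the bars refer to the process $B$ built from $a$.
\end{lemma}

\begin{proof}
(a) The first statement is L\'evy's characterization of Brownian motion. The integrand of the $dW'$-integral does not depend on $W'$. Hence $\E'B=M$, which gives the second statement.

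(b) Suppose that $a$ is defined on $[t_0,s_i)$. Then $X$ and $B$ are defined up to time $s_i$, so $\E'b(s_i,B)$ is a well-defined, integrable, $\cF_{s_i}$-measurable random vector. Put $a:=x'+\E'b(s_i,B)$ on $[s_i,s_{i+1})$ and continue. The formula for $X$ follows from (a).
\end{proof}

To apply part (b), we discretize a forward tracking control $b$ for which $Z:=\int_{t_0}^T|b|^2dt$ is $\gamma$-integrable. Divide $[t_0,T]$ into $n$ equal intervals. Let $b_n$ be zero on the first interval, and on each later interval let it be the average of $b$ over the preceding one. Then $b_n$ is a forward tracking control. By the Jensen and Cauchy-Schwarz inequalities,
\begin{equation}\label{E:Step}
\int_{t_0}^T|b_n|^qdt\le\int_{t_0}^T|b|^qdt\quad(q\ge1),\qquad\norm{\xi^{b_n}-\xi^b}_\infty\le\sqrt{2TZ/n}.
\end{equation}

\section{Proof of the error estimate}\label{S:Estimate}

\begin{proof}[Proof of \eqref{E:Main}]
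Fix $(t_0,x_0)$. The letter $C$ denotes constants that depend only on the quantities listed in Theorem~\ref{T:Main}.

Step 1 (a priori bound). Put $\bar x:=x_0(\cdot\wedge t_0)$. We have $w(r)\le w(1)(1+r)$ and, by (H1), $w(1)|a|\le\frac12\ell(t,\omega,a)+C$. Therefore every control satisfies
\[
\E|h(X)-h(\bar x)|\le w(1)\Big(1+\E\int_{t_0}^T|a|\,dt+\E\norm M_\infty\Big)\le C+\tfrac12\E A(X,a).
\]
The control $a=0$ gives $v_\eps\le h(\bar x)+C$. Hence $v_\eps$ is finite, and $\E A(X,a)\le C$ whenever $J(a)\le v_\eps+1$. In the same way, $v_0$ is finite, and $A(x,x')\le C$ whenever $A(x,x')+h(x)\le v_0+1$. We consider only such $a$ and $x$.

Fix $r>0$ and put $s^2:=\eps\varphi_N(r/\sqrt\eps)$. We may assume $\psi(s)<\infty$. By \eqref{E:Doubling}, every tracking control with $\E_\gamma\int|b|^2dt\le2s^2$ satisfies
\begin{equation}\label{E:Psi}
\E_\gamma\int_{t_0}^T\psi(|b|)\,dt\le\Psi:=2(T+2)\psi(s).
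\end{equation}

Step 2 (lower bound for $v_\eps$). Let $a$ be a control, and let $b$ be the backward control from Lemma~\ref{L:Track}. By Lemma~\ref{L:Completion}(a), the path $Y:=X-\bar\xi^b$ belongs a.s.\ to $\cX(t_0,x_0)$, and $Y'=a-\bar b$. By Jensen's inequality, $N(\bar\xi^b)\le r$.

The vector $b(t,B)$ has a symmetric law and is independent of $(X(\cdot\wedge t),a(t))$. Convexity of $\ell$, \eqref{E:Sym} and \eqref{E:Psi} give
\[
\E A(X,a-\bar b)\le\E A(X,a-b(\cdot,B))\le\E A(X,a)+\Psi.
\]
Now (H2) yields
\begin{align*}
v_0&\le\E[A(Y,a-\bar b)+h(Y)]\\
&\le J(a)+\Psi+\bar w(r)\big(T+\E A(X,a)+\Psi\big)+w(r)\\
&\le J(a)+C(w(r)+\psi(s)).
\end{align*}
Take the infimum over $a$.

Step 3 (upper bound for $v_\eps$). Let $x\in\cX(t_0,x_0)$, and let $b$ be the forward control from Lemma~\ref{L:Track}. Apply Lemma~\ref{L:Completion}(b) to $b_n$. We obtain controls $a_n=x'+\bar b_n$, Brownian motions $B_n$, and trajectories $X_n=x+\bar\xi^{b_n}$.

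The variables $Z(B_n)$ all have the same integrable law, so the variables $Z_n:=\E'Z(B_n)$ are uniformly integrable. By \eqref{E:Step} and Jensen's inequality,
\[
N(X_n-x)\le r_n:=r+\sqrt{2TZ_n/n},
\]
and $r_n\to r$ in $L^2$. Put $A_n:=A(x,a_n)$. As in Step 2, $\E A_n\le A(x,x')+\Psi$. Since $\ell\ge0$, we have $\ell(t,x,a+b)\le2\ell(t,x,a)+2\psi(|b|)$. With \eqref{E:Doubling}, this gives
\[
0\le A_n\le2A(x,x')+4\psi(s)(T+Z_n/s^2).
\]
Thus $(A_n)$ is uniformly integrable. By (H2),
\[
v_\eps\le J(a_n)\le\E A_n+\E[\bar w(r_n)(T+A_n)]+h(x)+\E\,w(r_n).
\]
The function $\bar w$ is bounded and continuous, and $w$ is concave. Letting $n\to\infty$, we get
\[
v_\eps\le A(x,x')+h(x)+\Psi+\bar w(r)\big(T+A(x,x')+\Psi\big)+w(r).
\]
Taking the infimum over $x$ gives $v_\eps\le v_0+C(w(r)+\psi(s))$.
\end{proof}

\section{Sharpness of the rates}

In this section $\sigma=I$, the function $H:\R^d\to\R$ is convex, and $\ell$ is its conjugate. Note that $\ell\ge-H(0)$.

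\begin{lemma}\label{L:Local}
Let $h$ be $L$-Lipschitz in the supremum norm. Then $v_\eps$ and $v_0$ do not change when $\ell$ is replaced by $\ell_L(a):=\max_{|p|\le L}[a\cdot p-H(p)]$. The modulus of smoothness of $\ell_L$ satisfies
\[
\psi_L(s)\le\sup\{s|\zeta|-\Delta_H(p,\zeta):\ |p\pm\zeta|\le L\}.
\]
\end{lemma}

\begin{proof}
Clearly $\ell_L\le\ell$. By convex duality, $\ell_L(a)=\min_{a'}[\ell(a')+L|a-a'|]$. Choose a Borel minimizer $j(a)$. It has at most linear growth, since $L|a-j(a)|\le\ell_L(a)+H(0)$. Replacing a control $a$ by $j(a)$ moves the trajectory by at most $\int|a-j(a)|\,dt$. So the $\ell$-cost of $j(a)$ is at most the $\ell_L$-cost of $a$. The same argument applies to $v_0$. The bound on $\psi_L$ is \eqref{E:Dual} for the restriction of $H$ to the ball.
\end{proof}

\subsection{Arbitrary convex Hamiltonians}\label{SS:AllH}

\begin{proof}[Proof of Theorem~\ref{T:AllH}]
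Step 1 (upper bound). Put $R:=R_L(\eps)$. It is finite, and it is positive because $H$ is locally Lipschitz. Let $\tau:=4R^2/\eps$ and $s:=R/\tau=\eps/(4R)$. We claim that $\psi_L(s)\le R$.

Let $|p\pm\zeta|\le L$. If $|\zeta|\le\tau$, then $s|\zeta|\le R$. If $|\zeta|>\tau$, the definition of $R$ gives
\[
\Delta_H(p,\tau\zeta/|\zeta|)\ge\sqrt{\eps\tau}-R=R.
\]
As $\Delta_H(p,\cdot)$ is convex and vanishes at $0$, it follows that $\Delta_H(p,\zeta)\ge R|\zeta|/\tau=s|\zeta|$. The claim now follows from Lemma~\ref{L:Local}.

Apply Lemma~\ref{L:Track} with $r=c_0\eps/s=4c_0R$. By \eqref{E:SupBall}, both tracking controls satisfy $\E_\gamma\int|b|^2dt\le2s^2$. Proposition~\ref{P:Basic} for $\ell_L$ and $\Phi=L\norm\cdot_\infty$, together with \eqref{E:Doubling}, gives
\[
|v_\eps-v_0|\le Lr+2(T+2)\psi_L(s)\le CR.
\]

Step 2 (lower bounds). Fix $p$ and $\zeta\ne0$ with $|p\pm\zeta|\le L$. Then $|p|,|\zeta|\le L$. Put
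\[
\lambda:=\frac{L'-L}2,\qquad c_1:=\sqrt{\lambda T/\pi},\qquad\theta:=\min\Big\{1,\frac\lambda L,\Big(\frac{c_1}{2T}\Big)^2\Big\},\qquad z:=\theta\zeta.
\]
Let $\Delta:=\Delta_H(p,z)$, so that $\Delta\le\theta\Delta_H(p,\zeta)$, and let $\beta:=\frac12(H(p+z)-H(p-z))$. Then $H(p\pm z)=H(p)+\Delta\pm\beta$, and hence
\begin{equation}\label{E:Chord}
\ell(a)-a\cdot p\ge-H(p)-\Delta+|a\cdot z-\beta|,\qquad a\in\R^d.
\end{equation}
Choose $a_0\in\partial H(p)$. Then $\ell(a_0)-a_0\cdot p=-H(p)$, and \eqref{E:Chord} shows that $|a_0\cdot z-\beta|\le\Delta$.

Let $n:=\lfloor\lambda/|z|\rfloor$, so that $n\ge\lambda/(2|z|)$. Let $\delta:=T/n$ and $\omega_i:=\omega(i\delta)-\omega((i-1)\delta)$. The functions
\[
h^\pm(\omega):=-p\cdot\omega(T)\pm\sum_{i=1}^n|z\cdot\omega_i-\beta\delta|
\]
are $L'$-Lipschitz. Put
\[
S:=\E\sum_{i=1}^n\sqrt\eps\,|z\cdot W_i|=|z|\sqrt{2\eps Tn/\pi}\ge c_1\sqrt{\theta\eps|\zeta|}.
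\]
We evaluate the value functions at $(0,0)$.

For $h^+$, \eqref{E:Chord} and the triangle inequality give $v_\eps\ge-T(H(p)+\Delta)+S$. The constant velocity $a_0$ gives $v_0\le-TH(p)+T\Delta$.

For $h^-$, \eqref{E:Chord} and the triangle inequality give $v_0\ge-T(H(p)+\Delta)$. The constant control $a_0$ gives $v_\eps\le-TH(p)-S$, because $\E|G+y|\ge\E|G|$ for a symmetric variable $G$ and a constant $y$.

Since $c_1\sqrt\theta\ge2T\theta$, we obtain
\[
\cE^\pm_{N,L'}(\eps)\ge S-2T\Delta\ge2T\theta\big(\sqrt{\eps|\zeta|}-\Delta_H(p,\zeta)\big).
\]
The number $\theta$ does not depend on $(p,\zeta)$, so we can take the supremum.
\end{proof}

\subsection{Arbitrary seminorms}\label{SS:AllN}
Let $\mathcal N(K_1,K_2)$ be the least number of translates of $K_2$ that cover $K_1$. Let $D$ be the Euclidean unit ball of $\R^k$, and let $K^\circ$ be the polar of $K$. The duality theorem of Artstein, Milman and Szarek \cite{AMS} provides universal constants $\alpha_0,\beta_0$ such that
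\begin{equation}\label{E:AMS}
\mathcal N(D,\alpha_0K^\circ)\le\mathcal N(K,D)^{\beta_0}
\end{equation}
for all $k$ and all symmetric convex bodies $K\subset\R^k$.

The next lemma compares the Wills functional with a small ball probability. It belongs to the circle of ideas in \cite{KL,Mourtada23,Mourtada26}, and we claim no novelty for it.

\begin{lemma}\label{L:Wills}
Let $K\subset\R^k$ be a symmetric convex body, $G$ a standard Gaussian vector, and $f(y):=\max_{p\in K}[p\cdot y-\frac12|p|^2]$. If $\Gamma\ge1+\log\E\,e^{f(G)}$, then
\[
\Prob(G\in C_0\Gamma K^\circ)\ge e^{-C_0\Gamma},
\]
where $C_0$ is a universal constant.
\end{lemma}

\begin{proof}
Since $f\ge0$, we have $\Gamma\ge1$. If $z$ is the projection of $y$ onto $K$, then $f(y)=\frac12|z|^2+\max_{p\in K}p\cdot(y-z)$. Markov's inequality therefore gives
\begin{equation}\label{E:Half}
\Prob\big(G\in\sqrt{2\Gamma}D+\Gamma K^\circ\big)\ge\Prob(f(G)\le\Gamma)\ge1-e^{-1}\ge\tfrac12.
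\end{equation}

Put $n:=\lceil e^\Gamma\rceil\le e^{2\Gamma}$ and $t:=\sqrt{24\Gamma}$. Suppose that $K$ contains points $p_1,\dots,p_n$ at mutual distances at least $t$, and let $V_i$ be their Voronoi cells. A change of measure and the Gaussian tail bound give
\[
e^{\Gamma-1}\ge\E\max_ie^{p_i\cdot G-|p_i|^2/2}=\sum_{i=1}^n\Prob(G+p_i\in V_i)\ge n(1-ne^{-t^2/8})\ge e^\Gamma(1-e^{-1}),
\]
which is false. Hence $\mathcal N(K,tD)\le e^{2\Gamma}$.

By \eqref{E:AMS} applied to $K/t$, the ball $\sqrt{2\Gamma}D$ is covered by at most $e^{2\beta_0\Gamma}$ translates of $7\alpha_0\Gamma K^\circ$. So the set in \eqref{E:Half} is covered by as many translates of $(7\alpha_0+1)\Gamma K^\circ$. Anderson's inequality yields $\Prob(G\in(7\alpha_0+1)\Gamma K^\circ)\ge\frac12e^{-2\beta_0\Gamma}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:AllN}]
Step 1 (upper bound). On the unit ball, $\Delta_H(p,\zeta)\ge|\zeta|^2/(2\Lambda)$. So Lemma~\ref{L:Local} gives $\psi_1(s)\le\Lambda s^2/2$. Proposition~\ref{P:Basic} with $\Phi=N$ and Lemma~\ref{L:Track} give $|v_\eps-v_0|\le r+\Lambda\eps\varphi_N(r/\sqrt\eps)$ for every $r>0$. Since $\Lambda\ge1$, the upper bound follows.

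In the remaining steps, we evaluate the value functions at $(0,0)$, and we put
\[
\lambda:=\Lambda/\sqrt\eps,\qquad F:=\inf_{r>0}\{\lambda r+\varphi_N(r)\}\ge\rho_N(\eps)/\eps.
\]

Step 2 (lower bound for $\cE^+$). Let $a_0:=\nabla H(0)$ and $x_*(t):=a_0t$, and take $h(\omega):=N(\omega-x_*)$. Then $v_0=-TH(0)$. Taylor's formula for $H$ gives
\[
\ell(a_0+b)\ge-H(0)+\max_{|p|\le1}\big[b\cdot p-\tfrac\Lambda2|p|^2\big].
\]
Apply Lemma~\ref{L:Local} to the Hamiltonian $\frac\Lambda2|p|^2$. Then substitute $b=\sqrt\eps u$, use \eqref{E:BD} for $\min(\lambda N,k)$, and let $k\to\infty$. This gives
\[
v_\eps-v_0\ge\inf_b\E\Big[N\Big(\sqrt\eps W+\int_0^\cdot b\,dt\Big)+\int_0^T\frac{|b|^2}{2\Lambda}dt\Big]\ge-\frac\eps\Lambda\log\E\,e^{-\lambda N(W)}.
\]
For $r=F/(2\lambda)$ we have $\varphi_N(r)\ge F/2$. Thus $\E\,e^{-\lambda N(W)}\le e^{-\lambda r}+e^{-\varphi_N(r)}\le2e^{-F/2}$. Consequently, $\cE^+_{N,1}\ge\Lambda^{-1}(\rho_N/2-\eps)$.

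Step 3 (lower bound for $\cE^-$). By separability and the Hahn-Banach theorem, $N=\sup_k|\mu_k|$ for a sequence of linear functionals $\mu_k$ on $\Omega$. Let $\mathcal M_n$ be the convex hull of $\pm\mu_1,\dots,\pm\mu_n$, and let $N_n:=\max_{k\le n}|\mu_k|$.

Each $\mu\in\mathcal M_n$ is an $\R^d$-valued measure of total variation at most $1$. Put $p_\mu(t):=\mu((t,T])$. Then $|p_\mu|\le1$, and $\mu(X)=\int_0^Tp_\mu\cdot dX$ for every continuous semimartingale $X$ starting at $0$. The terminal cost
\[
h_n(\omega):=-\max_{\mu\in\mathcal M_n}\Big[\mu(\omega)-\int_0^TH(p_\mu)\,dt\Big]
\]
is $1$-Lipschitz with respect to $N$. By the Fenchel inequality, $v_0\ge0$ for this cost.

Let $u$ be a square-integrable progressive process, and let $y(t)$ be the projection of $u(t)/\lambda$ onto the unit ball. Use the control $a:=\nabla H(y)$, for which $\ell(a)=a\cdot y-H(y)$. For $|p|\le1$,
\[
H(p)-H(y)-\nabla H(y)\cdot(p-y)\le\frac\Lambda2|p-y|^2\le\frac\Lambda2\Big|p-\frac u\lambda\Big|^2=\frac\eps{2\Lambda}|\lambda p-u|^2.
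\]
Therefore
\begin{align*}
\cE^-_{N,1}\ge-J(a)&\ge\frac\eps\Lambda\,\E\max_{\mu\in\mathcal M_n}\Big[\lambda\mu(W)-\frac12\int_0^T|\lambda p_\mu-u|^2dt\Big]\\
&=\frac\eps\Lambda\,\E\Big[f_n\Big(W+\int_0^\cdot u\,dt\Big)-\frac12\int_0^T|u|^2dt\Big],
\end{align*}
where $f_n(\omega):=\max_{\mu\in\mathcal M_n}[\lambda\mu(\omega)-\frac12\int_0^T|\lambda p_\mu|^2dt]\ge0$. Take the supremum over $u$, use \eqref{E:BD} for $-\min(f_n,k)$, and let $k\to\infty$. We get
\[
1+\log\E\,e^{f_n(W)}\le\Gamma:=1+\Lambda\,\cE^-_{N,1}/\eps.
\]

For large $n$, the set $K:=\{\lambda p_\mu:\mu\in\mathcal M_n\}$ is a symmetric convex body in its span, which is a finite-dimensional subspace of $L^2(0,T;\R^d)$. On this subspace, $\int p\cdot dW$ is the scalar product of $p$ with a standard Gaussian vector. Lemma~\ref{L:Wills} gives $\Prob(\lambda N_n(W)\le C_0\Gamma)\ge e^{-C_0\Gamma}$.

Since $N_n\uparrow N$, the same bound holds for $N$. Thus $F\le2C_0\Gamma$, which gives $\cE^-_{N,1}\ge\Lambda^{-1}(\rho_N/(2C_0)-\eps)$.
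\end{proof}

\section{The Markovian equations}\label{S:Markov}

We now anchor the backward residual at time $T$ instead of $t_0$. Then the residual, too, is independent of the past, and we can use regularity of order $\alpha>1$ in the state.

\begin{proof}[Proof of Theorem~\ref{T:Markov}]
Step 1 (preliminaries). Since $g$ is bounded, the value functions are bounded, and nearly optimal controls and paths satisfy $\E A\le C$. We consider only these.

Let $\theta\le\min(1,\alpha)$ be a H\"older exponent of $g$. Taking $b=0$ and $z=-\pi_1/|\pi_1|$ in (H4) shows that $|\pi_1|\le(1+\kappa)(1+\ell)$. Hence
\[
\ell(t,x+z,a)\le\ell(t,x,a)+C|z|^\theta(1+\ell(t,x,a)),\qquad|z|\le1.
\]
By translating nearly optimal paths, we see that $v_0(t_0,\cdot)$, as a function of $x_0(t_0)$, is $\theta$-H\"older uniformly in $t_0$.

Next, let $(x,a)$ be measurable with respect to a $\sigma$-field $\mathcal G$. Let $(z,b)$ be square-integrable with $\E[(z,b)\,|\,\mathcal G]=0$ and $\E[|z|^2\,|\,\mathcal G]\le\nu$ for a constant $\nu$. Integrating (H4) against the conditional law of $(z,b)$ gives
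\begin{equation}\label{E:Centered}
\E\,\ell(t,x+z,a+b)\le\E\,\ell(t,x,a)+\kappa\E|b|^q+\kappa\nu^{\alpha/2}(1+\E\,\ell(t,x,a)).
\end{equation}

Step 2 (a linear tracking control). Put
\[
\delta:=\eps^{(q-\alpha)/(q+\alpha)},\qquad\tau:=\eps^{2/\theta},\qquad k(t):=\frac1\delta+\frac1{T-t+\tau}.
\]
Let $b:=-k\xi$, where $d\xi=-k\xi\,dt+\sqrt\eps\,d\eta$ and $\xi(t_0)=0$. This is a forward tracking control with residual $\xi$.

Under $\gamma$, the variance $V$ of each coordinate of $\xi$ solves $V'=\eps-2kV$. Since $k'\le k^2$, the function $\eps/k$ is a supersolution, so $V\le\eps/k$. It follows that
\begin{equation}\label{E:OU}
\E_\gamma|\xi(t)|^2\le d\eps\delta,\qquad\E_\gamma|\xi(T)|^2\le d\eps\tau,\qquad\E_\gamma\int_{t_0}^T|b|^qdt\le C\varrho(\eps).
\end{equation}
Indeed, the last expectation is at most
\[
\int_{t_0}^T(d\eps k)^{q/2}dt\le C(\eps/\delta)^{q/2}+C\eps^{q/2}\int_0^T(u+\tau)^{-q/2}du.
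\]
Here $(\eps/\delta)^{q/2}=(\eps\delta)^{\alpha/2}=\eps^{\alpha q/(\alpha+q)}\ge\eps^{q/2}$. The last integral is bounded if $q<2$, and it is $O(\log(1/\eps))$ if $q=2$. Note also that $(\eps\tau)^{\theta/2}\le\eps\le C\varrho(\eps)$.

Step 3 (upper bound for $v_\eps$). Apply Lemma~\ref{L:Completion}(b) to a nearly optimal path $x$ and to $b_n$. The vectors $\bar\xi^{b_n}(t)$ and $\bar b_n(t)$ are centered, because $b_n$ is odd. Use \eqref{E:Centered} with trivial $\mathcal G$, Jensen's inequality, \eqref{E:Step} and \eqref{E:OU}, and let $n\to\infty$. This gives
\[
v_\eps\le A(x,x')+g(x(T))+C\varrho(\eps)+C(\eps\delta)^{\alpha/2}+C(\eps\tau)^{\theta/2}.
\]
Hence $v_\eps\le v_0+C\varrho(\eps)$.

Step 4 (lower bound for $v_\eps$). Let $a$ be a nearly optimal control, with $X$, $M$ and $B$ as in Lemma~\ref{L:Completion}. Put $\hat k(t):=k(T+t_0-t)$ and
\[
\hat\xi(t):=-\sqrt\eps\int_t^T\exp\Big(-\int_t^u\hat k\Big)dB(u),\qquad\hat b:=\hat k\hat\xi.
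\]
Then $d\hat\xi=\hat b\,dt+\sqrt\eps\,dB$ and $\hat\xi(T)=0$. The pair $(\hat\xi(t),\hat b(t))$ is centered and independent of $\cF_t$. By time reversal, \eqref{E:OU} holds for $(\hat\xi,\hat b)$, with $\hat\xi(t_0)$ in place of $\xi(T)$.

On $[t_0,T]$, the path $Y:=X-\E'\hat\xi$ is absolutely continuous, with $Y'=a-\E'\hat b$ and $Y(T)=X(T)$. We have $\E[(\E'\hat\xi(t),\E'\hat b(t))\,|\,\cF_t]=0$ and $\E[|\E'\hat\xi(t)|^2\,|\,\cF_t]\le d\eps\delta$. So \eqref{E:Centered} with $\mathcal G=\cF_t$ gives
\[
\E\,v_0(t_0,Y(t_0))\le\E\Big[\int_{t_0}^T\ell(t,Y,Y')\,dt+g(X(T))\Big]\le J(a)+C\varrho(\eps).
\]
By Step 1, the left-hand side is at least $v_0(t_0,x_0)-C(\eps\tau)^{\theta/2}$. Hence $v_0\le v_\eps+C\varrho(\eps)$.

Step 5 (sharpness). Take $\sigma=I$, $\ell=|a|^q+U(x)$ with $U(x):=\min(|x|^\alpha,1)$, and $g(x):=\min(|x|,1)$. Then (H4) holds and $v_0(0,0)=0$.

Let $\delta':=\delta T/2$ and $t\in[0,T/2]$, and let $a$ be any control. The event $|W(t+\delta')-W(t)|\ge\sqrt{\delta'}$ has probability at least $1/4$. On this event, one of the numbers $|X(t)|$, $|X(t+\delta')|$ and $\int_t^{t+\delta'}|a|\,du$ is at least $\sqrt{\eps\delta'}/3$. By Jensen's inequality,
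\[
\E\Big[U(X(t))+U(X(t+\delta'))+\frac1{\delta'}\int_t^{t+\delta'}|a|^qdu\Big]\ge c\,\eps^{\alpha q/(\alpha+q)}.
\]
Integrating over $t\in[0,T/2]$ gives $v_\eps(0,0)\ge c\,\eps^{\alpha q/(\alpha+q)}$.

If $\alpha=q=2$, we drop $U$ and use \eqref{E:BD}. For small $\eps$ this gives
\[
v_\eps(0,0)\ge-2\eps\log\E\,e^{-g(\sqrt\eps W(T))/(2\eps)}\ge-2\eps\log\big(e^{-1/(2\eps)}+C\eps^{d/2}\big)\ge c\,\eps\log(1/\eps).
\]

Finally, let $q<2$ and $\ell=|a|^q$. Take $g(x):=-\chi(x)T^{1-q}|x|^q$, where $\chi$ is smooth and compactly supported, $0\le\chi\le1$, and $\chi=1$ near $0$. Then $g$ is Lipschitz and semiconcave. Jensen's inequality gives $v_0(0,0)\ge0$. The control $a=0$ gives $v_\eps(0,0)\le\E\,g(\sqrt\eps W(T))\le-c\,\eps^{q/2}$. If $\chi$ is supported in $(-\frac12,\frac12)^d$, the same holds for the periodic extension of $g$, so the example also applies on the torus, as in \cite{CG}.
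\end{proof}

\section{Discontinuous terminal data}\label{S:Borel}

\begin{proof}[Proof of Theorem~\ref{T:Borel}]
(a) We apply Proposition~\ref{P:Basic} with $\Phi(\eta)=0$ if $\eta|_\cT=0$, and $\Phi(\eta)=\infty$ otherwise. On each component $U=(u_1,u_2)$ of $(t_0,\max\cT)\setminus\cT$, use the Brownian bridge drifts
\[
b(t,\eta):=-\sqrt\eps\int_{u_1}^t\frac{d\eta(u)}{u_2-u}\quad\text{(forward)},\qquad
b(t,\eta):=-\sqrt\eps\int_t^{u_2}\frac{d\eta(u)}{u-u_1}\quad\text{(backward)}.
\]
These integrals are defined pathwise by integration by parts. Put $b=0$ at all other times.

We have $\E_\gamma|b(t)|^2\le d\eps/(u_2-t)$ in the forward case, and $\E_\gamma|b(t)|^2\le d\eps/(t-u_1)$ in the backward case. In both cases,
\[
\E_\gamma\int_{t_0}^T|b|^qdt\le\frac{(d\eps)^{q/2}}{1-q/2}\,\Sigma_q(\cT).
\]
By the stochastic Fubini theorem, $\int_Ub\,dt=-\sqrt\eps(\eta(u_2)-\eta(u_1))$ a.s.

Let $t\in\cT$ with $t>t_0$. Since $\cT$ is a null set, $\eta(t)$ is the $L^2(\gamma)$-sum of the increments of $\eta$ over the components contained in $(t_0,t)$. Hence $\xi^b(t)=0$ a.s. By continuity, $\xi^b$ vanishes on $\cT$ a.s. So $\mathcal C(b)\le\kappa\E_\gamma\int|b|^qdt$, and (a) follows.

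(b) Let $h(\omega):=0$ if $\omega|_\cT=0$, and $h(\omega):=1$ otherwise. This function is lower semi-continuous, $v_0(0,0)=0$, and $v_\eps(0,0)\le1$. It suffices to show that $\Prob(X|_\cT=0)=0$ for every control with $\E\int|a|^qdt<\infty$.

By the occupation times formula, the zero set of $X=\sqrt\eps W+\int a\,dt$ is a.s.\ a Lebesgue null set. This settles the case where $\cT$ has positive measure.

Otherwise, for each component $U=(u_1,u_2)$ of $(0,\max\cT)\setminus\cT$, put $G_U:=(W(u_2)-W(u_1))/\sqrt{|U|}$. These are independent standard Gaussian vectors. On the event $\{X|_\cT=0\}$ we have $\int_Ua\,dt=-\sqrt{\eps|U|}\,G_U$ for every $U$. By Jensen's inequality, on this event
\[
\int_0^T|a|^qdt\ge\eps^{q/2}\sum_U|U|^{1-q/2}|G_U|^q.
\]
Since $\Sigma_q(\cT)=\infty$, the series diverges a.s., by the three-series theorem. So the event has probability zero.
\end{proof}

\section{Conclusion}

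For convex Hamiltonians, the error of the vanishing viscosity method is controlled by the cost of keeping Brownian motion small: forward in time for one inequality, and backward in time for the other. This gives rates for the convergence theorems of \cite{BLT,BK} that are sharp for Lipschitz data, extends those theorems to path-dependent Lagrangians and diffusion matrices, and yields the optimal Markovian exponents for super-quadratic equations.

Our sharpness statements concern the worst case over a class of data, and they hold up to constants. Theorem~\ref{T:AllH} fixes the norm, and Theorem~\ref{T:AllN} assumes uniform convexity. We have not determined the exact rate when both the Hamiltonian and the seminorm are arbitrary. The bound \eqref{E:Main} is not always exact in that generality: for $N(\omega)=|\omega(T)|$ and $\psi(s)\asymp s^q$ with $q<2$, it exceeds the bound of Theorem~\ref{T:Borel} by a logarithmic factor. It would also be interesting to know whether a non-convex Hamiltonian whose graph contains no segment always has a rate better than $\sqrt\eps$. Our method does not apply to that case.

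\end{document}
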